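\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bl}{Bl}

\title{A note on the cycle of curves in a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

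\begin{abstract}
We prove that the Gromov--Witten classes of every smooth projective surface are tautological in the cohomology of the moduli space of curves of compact type. The same holds for simple normal crossings pairs of dimension at most two and for all of their products. This is the compact type part of the Levine--Pandharipande conjecture in dimension two. It includes rigid surfaces, such as fake projective planes, which cannot be broken into simpler pieces in a family over a curve. The result follows from a vanishing theorem for targets of any dimension, proved in part by stretching the source curves along a closed one-form on the target.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety $X$ produces cohomology classes on the moduli space of stable curves,
\[
\Omega^X_{g,n,\beta}(\gamma_1,\ldots,\gamma_n)=\pi_\star\Big(\prod_i \mathrm{ev}_i^\star\gamma_i\cap[\Mbar_{g,n}(X,\beta)]^{\mathrm{vir}}\Big)\in H^\star(\Mbar_{g,n};\QQ),
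\]
where $\pi$ forgets the map and stabilizes the source. These are its \emph{Gromov--Witten (GW) classes}. A simple normal crossings pair produces logarithmic GW classes in the same way. The following conjecture goes back to Levine and Pandharipande~\cite{LP}; for the form with insertions see~\cite{ABPZ,MR}.

\medskip
\noindent
{\bf Conjecture.} {\it Every GW class lies in the tautological subring $RH^\star(\Mbar_{g,n})$.}
\medskip

Janda proved the conjecture for curves~\cite{Jan}. Its logarithmic version for a product of two curves is the speculation that motivates Ranganathan's product formula~\cite{R}, and it now follows from work of Maulik and Ranganathan~\cite{MR}. These results, like those for complete intersections~\cite{ABPZ,MR}, are proved by degenerating the target into pieces that can be analyzed directly.

We treat all targets of dimension two, including those with no such degeneration. In exchange, we work on the open substack $\Mct_{g,n}$ of curves of \emph{compact type}, whose dual graph is a tree.

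\subsection{Results}

A class on $\Mbar_{g,n}$ is \emph{tautological on compact type} if it agrees on $\Mct_{g,n}$ with a tautological class.

\begin{mainthm}\label{thm: surfaces}
Let $(X,D)$ be a product of finitely many projective simple normal crossings pairs, each of dimension at most two and with possibly empty boundary. Every logarithmic GW class of $(X,D)$ is tautological on compact type. In particular, this holds for every GW class of every smooth projective surface.
\end{mainthm}

The genus, curve class, contact orders and insertions are arbitrary. The main ingredient applies in every dimension. Let $\alb\colon X\to\Alb(X)$ be the Albanese morphism, and let
\[
v=(3-\dim X)(g-1)-K_X\cdot\beta
\]
be the virtual dimension of the space of unmarked stable maps.

\begin{mainthm}\label{thm: vanishing}
Let $X$ be any smooth projective variety, let $g\geq 1$, and assume $(g,\beta)\neq(1,0)$. Suppose that
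\[
\alb_\star\beta\neq 0\qquad\text{or}\qquad v<g.
\]
Then every GW class of $X$ of genus $g$ and class $\beta$ restricts to zero on $\Mct_{g,n}$, whatever the number and degrees of the insertions.
\end{mainthm}

There are consequences on the whole moduli space.

\begin{maincor}\label{cor: global}
The following classes lie in $RH^\star(\Mbar_{g,n})$.
\begin{enumerate}[(i)]
\item The product of $\lambda_g$ with any of the classes in Theorem~\ref{thm: surfaces}.
\item For any $X$ and any $\beta$ with $\alb_\star\beta\neq0$, the GW classes of genus one, and those of genus two and even degree.
\item The GW classes of genus at most $8$ of any surface with first Betti number zero.
\end{enumerate}
\end{maincor}

\subsection{Discussion and context}

These results fall short of the full conjecture, even for surfaces. They show that a GW class of a surface is a tautological class plus a class pushed forward from $\Mbar_{g-1,n+2}$. We do not prove in general that the second summand is tautological. We know of no earlier statement, however, that covers all surfaces in all genera.

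Tautological classes of complex dimension less than $g$ vanish on compact type~\cite{FP,GV}. The conjecture therefore predicts the case $v<g$ of Theorem~\ref{thm: vanishing} when there are no insertions. That case follows quickly from known vanishing theorems for the mapping class group. The difficulty comes from $H^1(X)$. Each insertion of degree one \emph{raises} the homological degree of a GW class, and there may be arbitrarily many of them.

We deal with these insertions by a dichotomy. If the curves are contracted in the Albanese variety, all the degree one insertions can be collected at a single marking. If they are not, a closed one-form on $X$ provides a homotopy that pushes the entire family out of any compact subset of $\Mct_{g,n}$. The homotopy changes the conformal structures of the source curves and needs no deformation of $X$.

\subsection{Nearby mathematics}

The use of Harer's theorem stratum by stratum goes back to Arbarello and Cornalba~\cite{AC}. Our homotopy is an elementary relative of neck stretching in symplectic topology. It is also close in spirit to the complex of cycles of Bestvina, Bux and Margalit~\cite{BBM}, which organizes the multicurves representing a fixed nonzero homology class.

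Pandharipande and Zvonkine constructed a cohomological field theory that takes a non-tautological value already on $\cM_{1,11}$, and whose Frobenius algebra is the cohomology of a curve~\cite{PZ}. Being tautological on compact type is thus not a consequence of the axioms of such a theory.

\subsection{Recent progress}

Maulik and Ranganathan reconstruct the GW classes of a general fiber, and the logarithmic GW classes of a pair, from those of the strata~\cite{MR}; see also the survey~\cite{Rsurvey}. We use their theorems to pass from minimal surfaces to blowups and to pairs. For the present understanding of the tautological ring of $\Mct_{g,n}$ itself, see~\cite{CLS}.

\section{GW classes and compact type}

We work over $\mathbb C$. Homology and cohomology have rational coefficients unless stated otherwise, and they are identified on $\Mbar_{g,n}$ by Poincar\'e duality. Curve classes are taken modulo torsion, and $2g-2+n>0$. We freely use the unit, divisor and splitting axioms, and deformation invariance~\cite{Beh97}.

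\subsection{Systems of subrings}

\begin{definition}
An \emph{admissible system} is a collection of subalgebras
\[
RH^\star(\Mbar_{g,n})\subset \mathsf A_{g,n}\subset H^\star(\Mbar_{g,n})
\]
that is stable under relabeling the markings, under pullback and pushforward along forgetful maps, and under pushforward of exterior products along gluing maps. A variety or pair is \emph{$\mathsf A$-valued} if all its GW classes lie in $\mathsf A$.
\end{definition}

Let $\mathsf T_{g,n}$ consist of the classes that are tautological on compact type.

\begin{lemma}\label{lem: system}
The system $\mathsf T$ is admissible. For $g\geq1$, if $q\colon\Mbar_{g-1,n+2}\to\Mbar_{g,n}$ is the gluing map, then
\[
\mathsf T_{g,n}=RH^\star(\Mbar_{g,n})+q_\star H^\star(\Mbar_{g-1,n+2}).
\]
\end{lemma}

\begin{proof}
Restriction is a ring homomorphism and commutes with pullback and with proper pushforward. The preimage of the compact type locus under a forgetful map is the compact type locus. Under a separating gluing map it is the product of the compact type loci, and under $q$ it is empty. Admissibility follows. The complement of $\Mct_{g,n}$ is the image of $q$, so the kernel of restriction is the image of $q_\star$ by~\cite[Corollaire~8.2.8]{Del}.
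\end{proof}

\subsection{Degenerations and products}

The GW classes of curves~\cite{Jan} and of smooth projective toric varieties~\cite{GP} are tautological. So is all of $H^\star(\Mbar_{0,n})$~\cite{Keel}. We use the reconstruction theorems of~\cite{MR} in the following form; part (i) is their Theorem~C.

\begin{theorem}[Maulik--Ranganathan]\label{thm: MR}
Let $\mathsf A$ be an admissible system.
\begin{enumerate}[(i)]
\item Let $\mathcal X\to B$ be a flat morphism from a smooth projective variety to a smooth projective curve, whose singular fibers are reduced simple normal crossings divisors. If all strata of some singular fiber are $\mathsf A$-valued, then the smooth fibers are $\mathsf A$-valued.
\item Let $(X,D)$ be a projective simple normal crossings pair. If $X$ and all strata of $D$ are $\mathsf A$-valued, then $(X,D)$ is $\mathsf A$-valued.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem: products}
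If $X$ and $Y$ are $\mathsf A$-valued, then so is $X\times Y$.
\end{lemma}

\begin{proof}
Behrend's product formula~\cite{Beh99} states that
\[
\sum_{\beta\mapsto(\beta_X,\beta_Y)}\Omega^{X\times Y}_{g,n,\beta}(\gamma_1\otimes\delta_1,\ldots,\gamma_n\otimes\delta_n)=\pm\,\Omega^X_{g,n,\beta_X}(\gamma_1,\ldots,\gamma_n)\cup\Omega^Y_{g,n,\beta_Y}(\delta_1,\ldots,\delta_n).
\]
The sum is finite, and by linearity it lies in $\mathsf A$ for arbitrary insertions. Add insertions from $H^2(X\times Y)$ and push forward to forget them. By the divisor axiom, the sum still lies in $\mathsf A$ when its terms are weighted by any polynomial function of $\beta$. A suitable polynomial isolates a single term.
\end{proof}

\section{Pushing cycles to the boundary}

\subsection{Cycles of small dimension}

Let $\cM^{\leq \ell}_{g,n}\subset\Mbar_{g,n}$ be the open locus where the dual graph has first Betti number at most $\ell$. For $\ell=0$ it is $\Mct_{g,n}$.

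\begin{lemma}\label{lem: small}
We have $H^k_c(\cM^{\leq\ell}_{g,n})=0$ for $k<2(g-\ell)$. For such $k$, every class in $H_k(\Mbar_{g,n})$ therefore restricts to zero on $\cM^{\leq\ell}_{g,n}$.
\end{lemma}

\begin{proof}
We first show that $H^k_c(\cM_{g,n})=0$ for $k<2g$. We may assume $g\geq1$. By Poincar\'e duality, the claim is that $H^j(\cM_{g,n})=0$ for $j>4g-6+2n$.

By Harer~\cite{Har}, the cohomology of $\cM_{g,n}$ vanishes above degree $4g-4+n$ if $n\geq1$, and above degree $4g-5$ if $n=0$. This settles $n\geq2$, and leaves only
\[
H^{4g-5}(\cM_g)\qquad\text{and}\qquad H^{4g-3}(\cM_{g,1}).
\]
Both groups vanish for $g\geq2$, by Church--Farb--Putman~\cite{CFP} and Morita--Sakasai--Suzuki~\cite{MSS}. Finally, $H^1(\cM_{1,1})=0$ because the coarse space is the affine line.

The stratum with dual graph $\Gamma$ is a finite quotient of $\prod_w\cM_{g_w,n_w}$, where $w$ runs over the vertices. By the K\"unneth formula, its compactly supported cohomology vanishes below degree $2\sum_w g_w=2(g-b_1(\Gamma))$. The excision sequences give the first assertion, and Poincar\'e duality gives the second.
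\end{proof}

\begin{proposition}\label{prop: contracted}
Assume $\alb_\star\beta=0$, $g\geq1$ and $(g,\beta)\neq(1,0)$. A nonzero GW class of genus $g$ and class $\beta$ with homogeneous insertions is the pullback, along a forgetful map, of a class in $H_k(\Mbar_{g,m})$ for some $m\leq n$ and $k\leq 2v+1$. In particular, all GW classes of genus $g$ and class $\beta$ vanish on $\cM^{\leq\ell}_{g,n}$ when $v+\ell<g$.
\end{proposition}

\begin{proof}
Let $f$ be a stable map of class $\beta$. Then $\alb\circ f$ has degree zero against an ample class and its source is connected, so it is constant. Every class in $H^1(X)$ is pulled back from $\Alb(X)$. Hence
\[
\mathrm{ev}_i^\star\gamma=\mathrm{ev}_j^\star\gamma\qquad\text{for all }\gamma\in H^1(X)\text{ and all }i,j.
\]
Choose a marking whose insertion has the largest degree, and move every other degree one insertion to it, leaving a unit behind. The GW class changes at most by a sign. Let $m$ be the number of insertions that now have positive degree. At most one of them has degree one, so their degrees sum to at least $2m-1$.

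Suppose that $m\geq1$ or $g\geq2$. By the unit axiom, our class is pulled back from a GW class on $\Mbar_{g,m}$. Its homological degree is at most $2(v+m)-(2m-1)=2v+1$.

If $g=1$ and $m=0$, our class is a multiple of the pullback of $\Omega^X_{1,1,\beta}(1)\in H_{2v+2}(\Mbar_{1,1})$. We claim that this is zero. For $v>0$ it vanishes for degree reasons. For $v<0$, the virtual class is pulled back from that of $\Mbar_{1,0}(X,\beta)$, which has negative dimension. For $v=0$ it is a multiple of the fundamental class, and the multiple is found by restricting to the nodal curve. By the splitting axiom, the result is a sum of three-point invariants of genus zero and class $\beta$ with a unit insertion. These vanish because $\beta\neq0$.

The last assertion follows from Lemma~\ref{lem: small}, since forgetful maps preserve the first Betti number of the dual graph.
\end{proof}

\subsection{Stretching along a one-form}

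The remaining case does not involve the virtual class.

\begin{proposition}\label{prop: stretching}
Assume $\alb_\star\beta\neq0$. Let $B$ be a smooth projective variety carrying a family of $n$-pointed stable maps to $X$ of genus $g$ and class $\beta$. Let $\mu$ be the induced map from $B$ to the coarse space of $\Mbar_{g,n}$. For every compact subset $K$ of the coarse space of $\Mct_{g,n}$, the map $\mu$ is homotopic to a continuous map whose image misses $K$.
\end{proposition}

\begin{proof}
Write $\mathcal C\to B$ for the family of prestable curves, $C_b$ for its fibers, and $\widetilde C_b$ for their normalizations.

\smallskip
\noindent\emph{Step 1: the one-form.} The group $H^2(\Alb(X);\ZZ)$ is spanned by products of degree one classes. So there are smooth closed real one-forms $\theta,\theta'$ on $X$, with integral periods, such that $\int_\beta\theta\wedge\theta'\neq0$. Let $\theta_b$ be the pullback of $\theta$ to $\widetilde C_b$. By Stokes' theorem,
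\begin{equation}\label{eq: nonzero}
0\neq[\theta_b]\in H^1(\widetilde C_b;\ZZ)\qquad\text{for every } b\in B.
\end{equation}

\smallskip
\noindent\emph{Step 2: the homotopy.} The total space $\mathcal C$ is projective. Embed it in $\PP^N\times X$ so that the second projection is the given map, and fix a product K\"ahler metric. The branches of a nodal curve are immersed, so this metric pulls back to a smooth conformal metric $h_b$ on $\widetilde C_b$. Its area $a$ is independent of $b$. With $c=\sup_X|\theta|$, we have $|\theta_b|_{h_b}\leq c$ everywhere.

For $t\geq0$ consider the Riemannian metric
\[
h_{b,t}=h_b+t\,\theta_b\otimes\theta_b .
\]
Together with the orientation, it defines a new complex structure on $\widetilde C_b$. Gluing the same pairs of points as before and keeping the markings gives a prestable curve $C_{b,t}$ with the same dual graph as $C_b$. Let $\mu_t(b)$ be its stabilization. Then $\mu_0=\mu$.

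\smallskip
\noindent\emph{Step 3: continuity.} We recall the description of convergence in the moduli space of stable curves~\cite[Section~13]{RS}. Suppose that $\phi_k\colon C_k\to C$ are maps of pointed stable curves that send nodes to nodes, collapse disjoint simple closed curves to the remaining nodes of $C$, and are orientation preserving diffeomorphisms elsewhere. If the complex structures transported by the $\phi_k$ converge to that of $C$, smoothly on compact subsets of the complement of the nodes, then $C_k$ converges to $C$.

Let $(b_k,t_k)\to(b,t)$. Near $b$, add local holomorphic sections to make the fibers of $\mathcal C$ stable. Forgetful maps are continuous, so it suffices to prove convergence with these extra markings. Near $C_b$, the family is smoothly trivial outside any fixed neighborhood of the nodes, and has the form $xy=s$ near each node. This gives maps $\phi_k\colon C_{b_k}\to C_b$ as above whose inverses, viewed as maps to $\PP^N\times X$, converge to the inclusion of $C_b$ smoothly on compact sets away from the nodes.

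Both $h_{b_k}$ and $\theta_{b_k}$ are restrictions of fixed smooth tensors on $\PP^N\times X$. Hence $(\phi_k^{-1})^\star h_{b_k,t_k}$ converges to $h_{b,t}$ in the same sense, and so do the associated complex structures. Thus $\mu_{t_k}(b_k)\to\mu_t(b)$.

\smallskip
\noindent\emph{Step 4: the energy tends to zero.} Put $r=|\theta_b|_{h_b}$. At each point, choose an $h_b$-orthonormal coframe $e_1,e_2$ with $\theta_b=re_1$. Then $h_{b,t}=(1+tr^2)e_1^2+e_2^2$, so
\[
|\theta_b|^2_{h_{b,t}}=\frac{r^2}{1+tr^2},\qquad dA_{h_{b,t}}=\sqrt{1+tr^2}\;dA_{h_b}.
\]
For all $b\in B$ and $t>0$ we obtain
\begin{equation}\label{eq: energy}
\int_{\widetilde C_b}|\theta_b|^2_{h_{b,t}}\,dA_{h_{b,t}}=\int_{\widetilde C_b}\frac{r^2}{\sqrt{1+tr^2}}\,dA_{h_b}\leq\frac{ac}{\sqrt t}.
\end{equation}

\smallskip
\noindent\emph{Step 5: leaving $K$.} Let $C$ be a prestable curve of compact type with normalization $\widetilde C$. The lattice $H^1(\widetilde C;\ZZ)$ is the first cohomology of the Jacobian of $C$. It carries the Hodge norm, and the squared norm of a class is the least value of $\int|\alpha|^2\,dA$ over closed forms $\alpha$ representing it. Let $\rho(C)>0$ be the least squared norm of a nonzero integral class.

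The number $\rho(C)$ depends only on the principally polarized Jacobian, so it is unchanged by stabilization. It is a continuous function on $\mathcal A_g$, being the minimum on a lattice of a continuously varying positive definite form. The Torelli map is defined on all of $\Mct_{g,n}$. Hence there is $\epsilon>0$ with $\rho\geq\epsilon$ on $K$.

If $\mu_t(b)\in K$, then $C_{b,t}$ is of compact type, and \eqref{eq: nonzero} and~\eqref{eq: energy} give
\[
\epsilon\leq\rho(C_{b,t})\leq ac/\sqrt t.
\]
Therefore $\mu_t(B)$ misses $K$ once $t>(ac/\epsilon)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: vanishing}}

If $\alb_\star\beta=0$, then $v<g$ and Proposition~\ref{prop: contracted} applies with $\ell=0$.

Assume $\alb_\star\beta\neq0$. Every integral closed substack of $\Mbar_{g,n}(X,\beta)$ is the image of a generically finite morphism from a smooth projective variety. The virtual class is thus a rational linear combination of pushforwards of fundamental classes of such varieties $B$. It suffices to show that $\mu_\star(\alpha\cap[B])$ vanishes on $\Mct_{g,n}$ for every $\alpha\in H^\star(B)$.

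Let $\xi\in H^\star_c(\Mct_{g,n})$, and let $\bar\xi$ be its image in $H^\star(\Mbar_{g,n})$. There is a compact subset $K$ of the compact type locus such that $\bar\xi$ restricts to zero on the complement of $K$. By Proposition~\ref{prop: stretching}, $\mu$ is homotopic to a map into this complement, so $\mu^\star\bar\xi=0$. The restriction of $\mu_\star(\alpha\cap[B])$ therefore pairs to zero with every $\xi$. It vanishes by Poincar\'e duality on $\Mct_{g,n}$. \qed

\begin{example}
We note three limits of Theorem~\ref{thm: vanishing}.
\begin{enumerate}[(i)]
\item It can fail when $v=g$. On a del Pezzo surface of degree one, take $g=1$ and $\beta=-K$. There are $12$ rational curves in this class, and the splitting axiom shows that $\Omega_{1,1,\beta}(-K)$ is $12$ times the fundamental class.
\item It fails in Chow. The degree one maps to an elliptic curve, with $11$ point insertions, give the class of an arbitrary point of $\cM_{1,11}$. Such a class need not be tautological~\cite{PZ}, whereas every cycle pushed forward from $\Mbar_{0,13}$ is.
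\item The target must be fixed. The locus of double covers of a varying elliptic curve is non-tautological, hence nonzero, on $\cM_{12}$~\cite{vZ}.
\end{enumerate}
\end{example}

\section{Maps to a surface}

\subsection{Birational moves}

It is known that the conjecture is compatible with blowups~\cite{MR}. We need this for surfaces and for a general admissible system, so we give the argument.

\begin{proposition}\label{prop: minimal}
Let $\mathsf A$ be an admissible system. Every geometrically ruled surface is $\mathsf A$-valued. If a smooth projective surface $S$ is $\mathsf A$-valued, then so is its blowup at a point.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm: MR}(i) to two families over $\PP^1$.

Let $p\in S$, and let $C\subset S$ be a smooth connected curve through $p$, with normal bundle $N$. Blow up $S\times\PP^1$ along $C\times\{0\}$, and then along the strict transform of $\{p\}\times\PP^1$. This strict transform is a section, and it meets the special fiber at a point $p'$ of the exceptional component away from the double curve. We obtain a degeneration
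\begin{equation}\label{eq: up}
\Bl_pS\ \rightsquigarrow\ S\cup_C\Bl_{p'}\PP(N\oplus\mathcal O_C).
\end{equation}
Blowing up only the point $(p,0)$ gives
\begin{equation}\label{eq: down}
S\ \rightsquigarrow\ \Bl_pS\cup_{\PP^1}\PP^2.
\end{equation}
By~\eqref{eq: down}, a blowdown of an $\mathsf A$-valued surface is $\mathsf A$-valued.

Suppose that $S$ is geometrically ruled and $\mathsf A$-valued, and take $C$ to be the fiber through $p$. The second component in~\eqref{eq: up} is a one-point blowup of $\PP^1\times\PP^1$, which is toric. Hence $\Bl_pS$ is $\mathsf A$-valued.

For any curve $C'$, the surface $C'\times\PP^1$ is $\mathsf A$-valued by Lemma~\ref{lem: products}. By the two preceding observations, so is an elementary transform of it. The stack of rank two bundles of fixed degree on $C'$ is connected, and twisting by line bundles changes the degree by any even number. Every geometrically ruled surface over $C'$ is therefore deformation equivalent to one of these two surfaces. We conclude that all geometrically ruled surfaces and their one-point blowups are $\mathsf A$-valued.

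Finally, let $S$ be any $\mathsf A$-valued surface, and choose $C$ by Bertini's theorem. All strata in~\eqref{eq: up} are now known to be $\mathsf A$-valued, so $\Bl_pS$ is too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: surfaces}}

Let $S$ be a surface with nef canonical class. Its genus zero classes are tautological. Its classes of degree zero are polynomials in the Chern classes of the Hodge bundle, so they are tautological as well. If $g\geq1$ and $\beta\neq0$ is effective, then
\[
v=g-1-K_S\cdot\beta<g,
\]
and the GW classes vanish on compact type by Theorem~\ref{thm: vanishing}. Thus $S$ is $\mathsf T$-valued.

Every smooth projective surface is obtained by blowing up points from $\PP^2$, a geometrically ruled surface, or a surface with nef canonical class. By Lemma~\ref{lem: system} and Proposition~\ref{prop: minimal}, all surfaces are $\mathsf T$-valued.

If $(X,D)$ is a product of pairs of dimension at most two, then $X$ and all strata of $D$ are products of points, curves and surfaces. They are $\mathsf T$-valued by Lemma~\ref{lem: products}, and Theorem~\ref{thm: MR}(ii) completes the proof. \qed

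\subsection{Proof of Corollary~\ref{cor: global}}

Part (i) follows from Theorem~\ref{thm: surfaces} and Lemma~\ref{lem: system}, because $q^\star\lambda_g=0$.

For (ii), Theorem~\ref{thm: vanishing} and the proof of Lemma~\ref{lem: system} show that the class is pushed forward from $\Mbar_{g-1,n+2}$. The cohomology of $\Mbar_{0,n+2}$ is tautological, and so is the even cohomology of $\Mbar_{1,n+2}$ by Petersen~\cite{Pet}.

For (iii), let $\mathsf A_{g,n}$ be $RH^\star(\Mbar_{g,n})$ if $g\leq8$, and all of $H^\star(\Mbar_{g,n})$ otherwise. This system is admissible. By Proposition~\ref{prop: minimal} we may assume that $K_S$ is nef, and as above we may assume $g\geq1$ and $\beta\neq0$. The Albanese variety is a point and $S$ has no odd cohomology. By Proposition~\ref{prop: contracted}, the GW classes of genus at most $8$ are pulled back from classes of even homological degree at most $2v\leq14$. Canning, Larson and Payne prove that $H_k(\Mbar_{g,m})$ is tautological for all $g$ and $m$ when $k\leq14$ is even~\cite{CLP}. The result follows. \qed

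\end{document}
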